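\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{subsection}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Splitting by the Steinberg module]
{\bf On good $\bf{(p,r)}$-filtrations and splitting by the Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, due to Andersen and reproved by Kildetoft and Nakano, that for $p\geq 2h-2$ the tensor product of the $r$th Steinberg module with a module having a good $(p,r)$-filtration has a good filtration. The same proof yields the weight bound of Kildetoft and Nakano for simple modules. We show that a splitting over the Frobenius kernel can be chosen to be $G$-equivariant. This exhibits each of the relevant modules as a direct summand of a tensor product of two induced modules.
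\end{abstract}

\thanks{2020 {\em Mathematics Subject Classification.} Primary 20G05; Secondary 20G10}
\maketitle

\section{Introduction}

\subsection{} Fix an algebraically closed field $k$ of characteristic $p>0$ and a simple, simply connected group $G$ over $k$ with Coxeter number $h$. Each dominant weight $\lambda$ gives an induced module $\nabla(\lambda)$, with simple socle $L(\lambda)$. By a filtration of a rational $G$-module $M$ we mean a chain of submodules $0=M_0\subseteq M_1\subseteq\cdots$ with union $M$. It is {\em good} if its nonzero sections are induced modules. It is a {\em good $(p,r)$-filtration} if they have the form $L(\lambda)\otimes\nabla(\nu)^{(r)}$, with $\lambda$ a $p^r$-restricted weight and $\nu$ dominant. In 1990 Donkin proposed that the Steinberg module $\St_r=L((p^r-1)\rho)$ links the two notions.

\begin{conjecture}\label{conj}
For a finite-dimensional $G$-module $M$, the existence of a good $(p,r)$-filtration on $M$ is equivalent to the existence of a good filtration on $\St_r\otimes M$.
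\end{conjecture}

We are concerned with the forward implication, from $M$ to $\St_r\otimes M$, which is called the ``if'' direction in \cite{KN}. The reverse implication is false in general \cite{BNPSc}. Andersen \cite{And} established the forward implication for $p\geq 2h-2$. Kildetoft and Nakano gave two further proofs \cite[Theorems 5.3.1 and 9.4.1]{KN}. They also showed that $\St_r\otimes L(\lambda)$ has a good filtration for every dominant $\lambda$ with
\begin{equation}\label{bound}
\langle\lambda,\alpha_0^\vee\rangle<p^r(p-h+1),
\end{equation}
where $\alpha_0$ is the highest short root \cite[Theorem 4.3.2]{KN}. Later Bendel, Nakano, Pillen and Sobaje \cite{BNPSa} extended the forward implication to $p\geq 2h-4$.

The first proof in \cite{KN} tests $\St_r\otimes L(\lambda)$ against every Weyl module $\Delta(\mu)$, using a spectral sequence and two opposing bounds on $\mu$. A separate reduction, due to Andersen, then brings in the factor $\nabla(\nu)^{(r)}$. The second proof combines the Tilting Module Conjecture, known for these primes, with a criterion \cite[Theorem 9.2.3]{KN} that rests on Ringel's criterion and a lemma of Pillen. The final estimate in \cite{BNPSa} is brief, but it depends on that same criterion and on a reduction to $r=1$.

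\subsection{} In this paper we prove both results of \cite{KN} stated above (Theorems~\ref{main} and~\ref{donkin}) by splitting one map. The inclusion
\[
\St_r\otimes L(\lambda)\hookrightarrow \St_r\otimes\nabla(\lambda)
\]
always has a retraction over the Frobenius kernel $G_r$. Under \eqref{bound}, the space of $G_r$-homomorphisms containing the retractions has such small weights that some retraction is fixed by $G$. Hence $\St_r\otimes L(\lambda)\otimes\nabla(\nu)^{(r)}$ is a direct summand of $\nabla(\lambda)\otimes\nabla((p^r-1)\rho+p^r\nu)$, and so it has a good filtration. All $r$ and all $\nu$ are treated at once. The argument needs no test modules, spectral sequences, tilting modules or reduction steps. It quotes only the four textbook facts in Section~\ref{standard}, each of which is also used in \cite{KN}.

Several of the ideas are not new. The numerical estimates in Lemmas~\ref{fixed} and~\ref{weights} appear, in other forms, in \cite[Propositions 2.3.1, 4.2.1 and 8.1.1]{KN}. They are reproved here in a few lines each. The closest later result that we know is \cite[Proposition 3.1.1]{BNPSb}, which uses estimates of this kind to make $\St_1\otimes L(\lambda)$ injective in a truncated category. The module of homomorphisms we use is a Frobenius contraction, in the description that Gros and Kaneda \cite{GK} attribute to Donkin. Splitting of maps by Steinberg modules occurs in \cite{So, CEH, Co}, where it is derived from, or compared with, the tilting property of the modules involved. The simplification offered here is to prove the splitting first and to read off the filtration from it.

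The proof is complete at the end of Section~\ref{S:donkin}. Section~\ref{S:small} is a complement, in which we allow tilting modules and recover the bound $p\geq 2h-4$ from the same inclusion.

\section{Preliminaries}

\subsection{Notation}\label{notation} Our conventions are those of \cite{Jan}. All modules are rational, and they are finite-dimensional except for the module $M$ in Theorem~\ref{donkin} and Corollary~\ref{lower}.
\begin{itemize}
\item $r\geq 1$ is an integer, and $q=p^r$.
\item $R$, $W$, $\rho$: the root system of $G$, its Weyl group, and the half sum of the positive roots.
\item $X\supset X_+\supset X_r$: the integral, dominant and $q$-restricted weights.
\item $E^{(r)}$: the $r$th Frobenius twist of $E$. A $G$-module $H$ on which $G_r$ acts trivially is the twist of a $G$-module $H^{(-r)}$, which has the same fixed vectors.
\item $\|x\|=\max_{\alpha\in R}\langle x,\alpha^\vee\rangle$: a $W$-invariant norm on $X\otimes\mathbb R$.
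\item $\|V\|$: the largest norm of a weight of the $G$-module $V$ (and $-\infty$ if $V=0$).
\end{itemize}

Since $\alpha_0^\vee$ is the highest coroot, $\|\lambda\|=\langle\lambda,\alpha_0^\vee\rangle$ for $\lambda\in X_+$. Thus the norm is additive and order preserving on $X_+$, and $\|\rho\|=h-1$. The weights of $V$ are permuted by $W$, so $\|V\|$ is attained at a dominant weight. In particular $\|V\|=\|\lambda\|$ if $V$ has highest weight $\lambda$. We also have $\|V^*\|=\|V\|$ and $\|V\otimes V'\|\leq\|V\|+\|V'\|$.

\subsection{Standard results}\label{standard} We quote the following facts.
\begin{itemize}
\item[(A)] Over $G_r$, the module $\St_r$ is simple, injective and projective \cite[II.3.15, II.10.2]{Jan}. Consequently $\St_r\otimes V$ is injective and projective over $G_r$ for every $V$.
\item[(B)] $\St_r\otimes\nabla(\nu)^{(r)}\cong\nabla((q-1)\rho+q\nu)$ for all $\nu\in X_+$ \cite[II.3.19]{Jan}.
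\item[(C)] (Linkage.) Every $G$-module is a direct sum $E_0\oplus E_1$, where the composition factors $L(\gamma)$ of $E_0$ satisfy $\gamma+\rho\in W\rho+p\mathbb ZR$ and those of $E_1$ do not \cite[II.6.17, II.7.3]{Jan}.
\item[(D)] The class of modules with a good filtration is closed under direct summands \cite[II.4.16]{Jan} and under tensor products (Wang, Donkin, Mathieu; see \cite[II.4.21]{Jan}).
\end{itemize}

\subsection{Fixed vectors in small modules} Taking fixed vectors preserves surjections when the weights are small enough.

\begin{lemma}\label{fixed}
Let $\pi\colon E\to E'$ be a surjection of $G$-modules with $\|E\|<2(p-h+1)$. Then every $G$-fixed vector of $E'$ is the image of a $G$-fixed vector of $E$.
\end{lemma}

\begin{proof}
A nonzero $\beta\in\mathbb ZR$ has $\|\beta\|\geq 2$. Indeed, write $\beta=\beta_1+\dots+\beta_m$ as a sum of as few roots as possible. Then $\langle\beta_j,\beta_1^\vee\rangle\geq 0$ for all $j$, since otherwise $\beta_1+\beta_j$ would be a root or zero. Hence $\langle\beta,\beta_1^\vee\rangle\geq 2$.

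Write $E=E_0\oplus E_1$ as in (C), and let $L(\gamma)$ be a composition factor of $E_0$. Then $\gamma+\rho=w\rho+p\beta$ with $w\in W$ and $\beta\in\mathbb ZR$, and the triangle inequality gives
\[
p\|\beta\|\leq\|\gamma\|+2\|\rho\|<2(p-h+1)+2(h-1)=2p.
\]
So $\beta=0$, and then $\gamma=0$ because $\gamma+\rho$ is dominant. Thus $0$ is the only possible weight of $E_0$. The root subgroups, and hence $G$, therefore act trivially on $E_0$.

Now let $x=\pi(y_0+y_1)$ be fixed, with $y_i\in E_i$. Then $x-\pi(y_0)$ is a fixed vector in $\pi(E_1)$, which has no trivial composition factor. Hence $x=\pi(y_0)$.
\end{proof}

\section{Splittings for $\St_r\otimes V$: bounds on $V$}

\subsection{} We first bound the weights in a space of $G_r$-homomorphisms.

\begin{lemma}\label{weights}
Let $N$ be a $G$-module and $E=\Hom_{G_r}(\St_r,N)^{(-r)}$. Then $q\|E\|\leq\|N\|-\|\St_r\|$.
\end{lemma}

\begin{proof}
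Let $\gamma$ be a dominant weight of $E$, and choose a nonzero $G_r$-homomorphism $f\colon\St_r\to N$ of weight $q\gamma$. By (A), $f$ is injective. So it takes a highest weight vector of $\St_r$ to a nonzero vector of weight $(q-1)\rho+q\gamma$. This weight has norm $\|\St_r\|+q\|\gamma\|$.
\end{proof}

\subsection{} The two lemmas let us pass from a splitting over $G_r$ to a splitting over $G$.

\begin{theorem}\label{split}
Let $V$ be a $G$-module with $\|V\|<q(p-h+1)$, and let $U$ be a submodule. Then $\St_r\otimes U$ is a direct summand of the $G$-module $\St_r\otimes V$.
\end{theorem}

\begin{proof}
Restriction of maps is a homomorphism of $G$-modules
\[
\pi\colon\ E=\Hom_{G_r}(\St_r\otimes V,\St_r\otimes U)^{(-r)}\longrightarrow \Hom_{G_r}(\St_r\otimes U,\St_r\otimes U)^{(-r)}.
\]
It is surjective, because $\St_r\otimes U$ is injective over $G_r$ by (A). Since
\[
E\cong\Hom_{G_r}(\St_r,\St_r\otimes U\otimes V^*)^{(-r)},
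\]
Lemma~\ref{weights} gives $q\|E\|\leq\|U\|+\|V\|<2q(p-h+1)$. By Lemma~\ref{fixed}, the identity of $\St_r\otimes U$ is the image under $\pi$ of a $G$-fixed vector. That vector is a $G$-homomorphism retracting $\St_r\otimes V$ onto $\St_r\otimes U$.
\end{proof}

\section{Donkin's Conjecture}\label{S:donkin}

\subsection{} The case $\nu=0$ of the next result is \cite[Theorem 4.3.2]{KN}.

\begin{theorem}\label{main}
Let $\lambda,\nu\in X_+$ with $\langle\lambda,\alpha_0^\vee\rangle<p^r(p-h+1)$. Then $\St_r\otimes L(\lambda)\otimes\nabla(\nu)^{(r)}$ has a good filtration.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{split} to $L(\lambda)\subseteq\nabla(\lambda)$ and tensor with $\nabla(\nu)^{(r)}$. By (B), the module in question is a direct summand of $\nabla(\lambda)\otimes\nabla((q-1)\rho+q\nu)$. Now apply (D).
\end{proof}

\subsection{} The forward implication of Conjecture~\ref{conj} follows, with no assumption on $\dim M$.

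\begin{theorem}\label{donkin}
Assume $p\geq 2h-2$. For every rational $G$-module $M$ with a good $(p,r)$-filtration, the module $\St_r\otimes M$ has a good filtration.
\end{theorem}

\begin{proof}
Each $\lambda\in X_r$ satisfies $\langle\lambda,\alpha_0^\vee\rangle\leq(q-1)(h-1)<q(p-h+1)$. Tensor a good $(p,r)$-filtration of $M$ with $\St_r$. By Theorem~\ref{main}, each section of the resulting filtration has a finite good filtration. Inserting these gives a good filtration of $\St_r\otimes M$.
\end{proof}

\section{Smaller primes}\label{S:small}

\subsection{} This section is not needed for the results above, and it claims no new bound. The tilting modules and the estimate used below are essentially those of \cite[Section 9]{KN} and \cite[Section 4]{BNPSa}. Aiming at the splitting removes the need for Ringel's criterion, Pillen's lemma and the reduction to $r=1$.

Put $c=\max\{2,\,p-h+2\}$. A dominant weight $\gamma$ with $\|\gamma\|<c$ is zero, is minuscule, or lies in the closure of the bottom alcove. In each case $L(\gamma)=\nabla(\gamma)$ \cite[II.2.15, II.5.6]{Jan}.

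A module is {\em tilting} if it and its dual have good filtrations. We use three facts about such modules \cite[II.4.13, II.E.6, II.E.8]{Jan}.
\begin{itemize}
\item[(i)] $\Ext^1_G(P,N)=0$ if $P$ is tilting and $N$ has a good filtration.
\item[(ii)] Each tilting module is a direct sum of indecomposable tilting modules $T(\mu)$, $\mu\in X_+$, where $T(\mu)$ has highest weight $\mu$.
\item[(iii)] If $T(\mu)$ is projective over $G_r$, then $\mu\in(q-1)\rho+X_+$.
\end{itemize}

\begin{theorem}\label{small}
If $\lambda\in X_+$ and $\|\lambda\|<qc$, then $\St_r\otimes L(\lambda)$ is a direct summand of $\St_r\otimes\nabla(\lambda)$.
\end{theorem}

\begin{proof}
We use induction on $\lambda$ in the dominance order. Put $Q=\nabla(\lambda)/L(\lambda)$, and let $L(\mu)$ be a composition factor of $Q$. By induction, (B) and (D), the module $\St_r\otimes L(\mu)$ has a good filtration. It is isomorphic to its contravariant dual \cite[II.2.12]{Jan}, so it is tilting. Hence $P=\St_r\otimes\St_r\otimes Q$ is tilting, and it is projective over $G_r$. As $\St_r$ is self-dual, the obstruction to the splitting lies in
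\[
\Ext^1_G(\St_r\otimes Q,\St_r\otimes L(\lambda))\cong\Ext^1_G(P,L(\lambda)).
\]

By (ii) and (iii), each indecomposable summand of $P$ is $T((q-1)\rho+\nu_0+q\nu_1)$ for some $\nu_0\in X_r$ and $\nu_1\in X_+$. This is also a summand of $P'=\St_r\otimes T(\nu_0)\otimes T(\nu_1)^{(r)}$, which has the same highest weight and is tilting by (B) and (D). It therefore suffices to show that $\Ext^1_G(P',L(\lambda))=0$.

Since $\St_r$ is projective over $G_r$, the Lyndon--Hochschild--Serre spectral sequence \cite[I.6.6]{Jan} gives
\[
\Ext^1_G(P',L(\lambda))\cong\Ext^1_G(T(\nu_1),E),\qquad E=\Hom_{G_r}(\St_r,T(\nu_0)^*\otimes L(\lambda))^{(-r)}.
\]
We have $\|\nu_0\|\leq\|\St_r\|$, so Lemma~\ref{weights} yields $q\|E\|\leq\|\lambda\|<qc$. Every composition factor of $E$ is thus an induced module, and the group vanishes by (i).
\end{proof}

\subsection{} We obtain the results of \cite[Theorem 4.2.1 and Proposition 4.3.1]{BNPSa}, and with them \cite[Theorem 7.2.2]{KN}.

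\begin{corollary}\label{lower}
The conclusion of Theorem~\ref{main} holds whenever $\langle\lambda,\alpha_0^\vee\rangle<p^r\max\{2,\,p-h+2\}$. If $p\geq 2h-4$ and $M$ has a good $(p,r)$-filtration, then $\St_r\otimes M$ has a good filtration.
\end{corollary}

\begin{proof}
For the first claim, use Theorem~\ref{small} in place of Theorem~\ref{split} in the proof of Theorem~\ref{main}. The second then follows as in Theorem~\ref{donkin}, provided that $c\geq h-1$. This is clear for $p\geq 2h-3$. If $p=2h-4$, then $p=2$ and $h=3$, so $c=2=h-1$.
\end{proof}

\end{document}
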